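\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\calO}{\mathcal O}
\newcommand{\calB}{\mathcal B}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\DD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
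\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Zeroes of quaternionic eigenforms]{Quaternionic eigenforms of large degree have no nontrivial zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider definite quaternionic eigenforms of trivial weight whose level $N$ has a fixed number of prime factors. We prove that at every ideal class a positive proportion of the eigenforms with given local signs are nonzero, unless the signs force all of them to vanish. Hence an eigenform has no nontrivial zeroes once its Galois orbit fills all but a small fixed fraction of its Atkin--Lehner eigenspace. Martin and Wiebe needed the whole eigenspace. We also show that an eigenform of degree $g$ has $O(N^{3/2-\delta}/g)$ nontrivial zeroes. It follows that both parts of the Martin--Wiebe conjecture on zeroes hold under weak forms of Martin's conjecture on Galois orbits.
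\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\calO$ be a maximal order in the definite quaternion algebra $B/\Q$ of discriminant $N$. The space $S(\calO)$ of cuspidal functions on the class set $\Cl(\calO)$ is isomorphic to $S_2^{\mathrm{new}}(N)$ as a Hecke module. Write $f_\phi$ for the newform attached to an eigenform $\phi$. Whether a given value $\phi(x)$ vanishes is a delicate question. For instance, if the left order of $x$ contains $\Z[i]$, then $\phi(x)^2$ is a multiple of $L(\frac12,f_\phi)L(\frac12,f_\phi\otimes\eta_{\Q(i)})$.

Some zeroes have a simple cause. The involutions $T_p$, $p\mid N$, split $S(\calO)$ into eigenspaces $S^\eps(\calO)$ indexed by sign patterns $\eps$. A class $x$ is a \emph{trivial zero} for $\eps$ if every function on $\Cl(\calO)$ with signs $\eps$ vanishes at $x$. Martin and Wiebe \cite{MW} predicted that other zeroes are rare. Let $\Sq_r$ be the set of squarefree integers with $r$ prime factors, where $r$ is odd and fixed.

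\begin{conj}[{\cite[Conjecture 1.1]{MW}}]\label{conj}
Order the eigenforms with $N\in\Sq_r$ by level. Then
\begin{enumerate}
\item[(i)] $100\%$ of their zeroes are trivial;
\item[(ii)] $100\%$ of them have no nontrivial zeroes.\footnote{Part (ii) is printed there with ``trivial'' in place of ``nontrivial''. The abstract and Theorem 4.4 of \cite{MW} show what is meant.}
\end{enumerate}
\end{conj}

They proved that if $S^\eps(\calO)$ is spanned by one Galois orbit, then its eigenforms have no nontrivial zeroes \cite[Theorem 4.4]{MW}. They deduced that (ii) follows from Martin's conjecture \cite{Ma} that the average number of Galois orbits over $\Sq_r$ is exactly $2^r$ \cite[Theorem 1.4]{MW}. Their proof is a dimension count. It no longer excludes zeroes if the orbit misses a single eigenform, and it does not give (i). We remove both limitations.

\subsection{Zeroes of quaternionic modular forms}
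Our main result is unconditional and has no exceptional classes.

\begin{thm}\label{main}
There is a constant $c_r>0$ with the following property. Let $N\in\Sq_r$, let $\eps$ be a sign pattern for $N$, and let $x\in\Cl(\calO)$ be any class which is not a trivial zero for $\eps$. Then at least $c_r\dim S^\eps(\calO)$ of the eigenforms in $S^\eps(\calO)$, counted up to scalars, are nonzero at $x$.
\end{thm}

The degree $\deg\phi$ is the size of the Galois orbit of $f_\phi$.

\begin{cor}\label{zerofree}
An eigenform $\phi\in S^\eps(\calO)$ with $\deg\phi>(1-c_r)\dim S^\eps(\calO)$ has no nontrivial zeroes.
\end{cor}

The closest earlier results are the following. The fourth moment bound of Khayutin, Nelson and Steiner \cite{KNS} yields $N^{1-o(1)}$ nonvanishing eigenforms at each such $x$. Kowalski, Michel and VanderKam \cite{KMV} proved simultaneous nonvanishing of $L(\frac12,f)$ and a fixed twist for a positive proportion of $f$ of prime level. In our setting this concerns the boundedly many classes attached to fields of class number one.

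For $N$ prime, the number of eigenforms (including the constant one) not vanishing at $x$ is the dimension of the span of the theta series in the column $x$ of the Brandt matrices \cite{BSP,Su}. Hecke expected each column to span $M_2(N)$, which is false. Theorem \ref{main} shows that each column spans a subspace whose dimension has the expected order of magnitude.

For forms of arbitrary degree, \cite[Corollary 4.3]{MW} bounds the number of nontrivial zeroes by about $2^r(\dim S^\eps(\calO)-\deg\phi)$. We prove a bound inversely proportional to the degree.

\begin{thm}\label{count}
There is an absolute $\delta>0$ such that every eigenform $\phi\in S(\calO)$ of level $N\in\Sq_r$ has $O_r(N^{3/2-\delta}/\deg\phi)$ nontrivial zeroes.
\end{thm}

There are $N^{3/2+o(1)}$ trivial zeroes in level $N$, so this saving is what part (i) requires.

\begin{thm}\label{cond}
\begin{enumerate}
\item[(a)] Conjecture \ref{conj}(i) holds if the average number of Galois orbits over $N\in\Sq_r$, $N<X$, is $O(X^{\delta/2})$.
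\item[(b)] Conjecture \ref{conj}(ii) holds if, along a subset of $\Sq_r$ of relative density one, each $S^\eps(\calO)$ contains a Galois orbit of size $(1-o(1))\dim S^\eps(\calO)$.
\end{enumerate}
In particular, Martin's conjecture in weight $2$ implies all of Conjecture \ref{conj}.
\end{thm}

We do not prove Conjecture \ref{conj} unconditionally, and we do not obtain $1-o(1)$ in place of $c_r$. Either would imply $L(\frac12,f)\ne0$ for $100\%$ of the even newforms of prime level $N\equiv3\bmod4$, which to our knowledge is open. Our $c_r$ is ineffective.

To prove Theorem \ref{main} we compare the second and fourth moments of $\phi(x)$ as $\phi$ varies. As in \cite{KNS}, the fourth moment is the norm of a theta series. When the order at $x$ contains no quadratic order of small discriminant, we bound this norm without loss by counting lattice points (Section \ref{sec:large}; compare \cite{KNS,Wa}). Otherwise the fourth moment can be too large, and $\phi(x)^2$ behaves like a sum of Euler products indexed by a class group of unbounded size. In Section \ref{sec:moll} we mollify such a sum, using the noise operator from the analysis of Boolean functions \cite{OD}. Section \ref{sec:fourth} bounds the mollified moment. There we separate variables by Hecke equidistribution, an idea of Michel--Venkatesh \cite{MV} and Nelson \cite{Ne}. For Theorem \ref{count} we also use Nelson's approach to quantum variance through the Rallis inner product formula \cite{Ne}.

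\subsection{Nonvanishing of $L$-values}
Theorem 1.5 of \cite{MW} gives a nonvanishing twist for forms assumed to be zero-free. We obtain the same conclusion for a positive proportion of forms with no such assumption, uniformly in the field.

\begin{cor}\label{Lcor}
Let $N\in\Sq_r$, and let $K$ be any quadratic field which embeds in $B$. For a proportion at least $c_r$ of the newforms $f\in S_2(N)$ with all Atkin--Lehner signs $-1$, there is a character $\chi$ of $\Cl(K)$ with $L(\frac12,f_K\otimes\chi)\neq0$.
\end{cor}

\subsection*{Notation}
Throughout, $N\in\Sq_r$ is large and implied constants may depend on $r$. Exponents written $O(1)$ are absolute. We write $\nr$ and $\tr$ for the reduced norm and trace, $B^0$ for the trace zero subspace, and $e(z)=e^{2\pi iz}$. For $x\in\Cl(\calO)$, let $R_x$ be the left order of a representative and $e_x=\frac12\#R_x^\times\le12$. The mass is $\mm=\sum_x1/e_x=\frac1{12}\prod_{p\mid N}(p-1)\asymp N$. For $d\mid N$ put $\eps_d=\prod_{p\mid d}\eps_p$. For a quadratic field $K$ we write $\oo_K$, $\Nm$ and $\eta_K$ for its ring of integers, norm and character. The divisor function is $\tau(n)$.

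\section{Quaternionic modular forms}

Here we collect standard facts. References are \cite{MW,Vo} for quaternion algebras and \cite{IK} for the analytic tools.

\subsection{Theta series}
Let $\calB$ be a basis of real eigenforms of $S(\calO)$, orthonormal for $\sum_x\phi(x)\phi'(x)/e_x$, and let $\calB^\eps=\calB\cap S^\eps(\calO)$. Then
\begin{equation}\label{theta}
\Theta_x(z):=\frac12\sum_{\gamma\in R_x}e(\nr(\gamma)z)=\frac1\mm E(z)+\sum_{\phi\in\calB}\phi(x)^2f_\phi(z),
\end{equation}
where $E$ is the Eisenstein series with $a_n(E)=\sum_{d\mid n,\,(d,N)=1}d$. Put $\nu_x(n)=a_n(\Theta_x)$.

For $d\mid N$, the elements of $R_x$ with norm divisible by $d$ form a two-sided ideal $\DD_d$. Its elements have trace divisible by $d$, the ring $R_x/\DD_d$ is commutative, and $\DD_d^2=dR_x$. In particular $\nu_x(d^2n)=\nu_x(n)$. The operator $T_d$ comes from an involution of $\Cl(\calO)$, which fixes $x$ exactly when $\nu_x(d)>0$. On Fourier coefficients it acts by $a_n\mapsto a_{dn}$. If $x$ is not a trivial zero for $\eps$, then
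\begin{equation}\label{first}
\sum_{d\mid N}\eps_d\nu_x(d)=2^r\sum_{\phi\in\calB^\eps}\phi(x)^2+\frac1\mm\prod_{p\mid N}(1+\eps_p)\ge1,
\end{equation}
since this is a positive integer. Finally, put
\[ D_x=\min\{4\nr(\gamma)-\tr(\gamma)^2:\gamma\in R_x\setminus\Z\}. \]

\subsection{Petersson norms}
We write $\|F\|^2=\int_{\Gamma_0(N)\backslash\mathbb H}|F|^2$, using Lebesgue measure, and $\hgt(z)=\max_{\gamma\in\mathrm{SL}_2(\Z)}\im\gamma z$.

\begin{lem}\label{cusp}
For $F,G\in S_2^{\mathrm{new}}(N)$ and $Y\ge1$,
\[ \int_{\hgt(z)>Y}F\overline G=\sum_{d\mid N}\sum_{n\ge1}\frac{a_{dn}(F)\overline{a_{dn}(G)}}{4\pi n}e^{-4\pi nY/d}. \]
For $F=G$ and $Y=\sqrt3/2$, the right side is at least $\|F\|^2$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the standard fundamental domain for $\mathrm{SL}_2(\Z)$, and let $W_d$ be the Atkin--Lehner involutions. The sets $W_d((\mathcal F+i)/d)$, for $d\mid N$ and $i\bmod d$, are $\mathrm{SL}_2(\Z)$-translates of $\mathcal F$ which tile $\Gamma_0(N)\backslash\mathbb H$. On the newspace $W_p=-T_p$. Now apply Parseval's identity on each strip $\im z>Y/d$.
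\end{proof}

For a newform $f$ put $\lambda_f(n)=a_n(f)/\sqrt n$, so $|\lambda_f(n)|\le\tau(n)$. We also treat $\lambda(p)=2\cos\theta_p$ as a variable, with the Sato--Tate measure $\mu$. The Hecke polynomials $\lambda(n)$ are then orthonormal. Let $\Xi(n)$ be the zonal spherical function of $\mathrm{PGL}_2$ with these parameters, evaluated at $\mathrm{diag}(n,1)$. It is multiplicative, and $|\Xi(n)|\le2\sqrt2/3$ for $n>1$. The Plancherel measure at $p$ is $\calZ_p\,d\mu$, where $\calZ_p=\sum_i\lambda(p^{2i})p^{-i}$, and
\begin{equation}\label{sph}
\sum_{i\ge0}\frac{\lambda(p^{k+2i})}{p^{i+k/2}}=\calZ_p\,\Xi(p^k),\qquad \sum_{i\ge0}\frac{\lambda(p^i)^2}{p^i}=\frac{\calZ_p}{1-1/p}.
\end{equation}

Let $\calZ_f$ be the value at $s=1$ of $\sum_{(t,N)=1}\lambda_f(t^2)t^{-s}$. The Rankin--Selberg method and \cite{HL} give
\begin{equation}\label{norm}
\|f\|^2=\frac{N\calZ_f}{48\pi},\qquad \calZ_f\asymp L(1,\Sym^2f)=N^{o(1)}.
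\end{equation}

\begin{lem}\label{sym}
There is an absolute $\alpha\in(0,\frac14)$ such that all but $O(N^{1/2})$ newforms of level $N$ satisfy $L(s,\Sym^2f)\ll N^{o(1)}$ for $\re s\ge1-\alpha$, $|\im s|\le\log^2N$. Moreover $\sum_f\|f\|^{-4}\ll1/N$.
\end{lem}

\begin{proof}
By \cite[Theorem 2]{KM}, for fixed $\sigma\geq 3/4$ these $L$-functions have in total $\ll T^{O(1)}N^{O(1-\sigma)}$ zeroes with $\re s\ge\sigma$, $|\im s|\le T$. So for small $\alpha$, all but $O(N^{1/2})$ of them have none in $\re s\ge1-2\alpha$, $|\im s|\le\log^3N$. For such $f$, the Borel--Carath\'eodory and three circles theorems give the first claim, and Perron's formula gives
\[ \log L(1,\Sym^2f)=\sum_{p\le(\log N)^{O(1)}}\lambda_f(p^2)/p+O(1). \]
The primes above $\sqrt{\log N}$ contribute $O(1)$. Hence $\calZ_f^{-2}\ll\prod(1-\lambda_f(p^2)/p)^2$, the product being over $5\le p\le\sqrt{\log N}$ with $p\nmid N$. This is a nonnegative Hecke polynomial of length $N^{o(1)}$. By Eichler's trace formula its average over all $f$ is its Plancherel integral plus $o(1)$, and that integral is $\prod(1+O(p^{-2}))\ll1$. The exceptional $f$ are handled by \eqref{norm}.
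\end{proof}

\section{Orders without small discriminants}\label{sec:large}

Fix $x$, and write $R=R_x$, $D=D_x$, $\nu=\nu_x$. For $d\mid N$, give the lattice $L_d=\DD_d\cap B^0$ the integral form $Q_d=\nr/d$. Let $\rho_d(k)$ be the number of its vectors with $Q_d=k$. Fix a shortest nonzero vector of $L_d$ and call the line through it the \emph{shortest line}. Let $\rho_d^*(k)$ count only the vectors off this line.

\begin{lem}\label{lattice}
\begin{enumerate}
\item[(i)] Independent $a,b\in L_d$ satisfy $4Q_d(a)Q_d(b)\ge D$.
\item[(ii)] The number of primitive vectors off the shortest line with $Q_d\le A$ is $\ll AD^{-1/2}+A^{3/2}N^{-1/2}$.
\item[(iii)] For $g\mid N$, the number of primitive $b$ with $g\mid Q_d(b)$ and $Q_d(b)\le A$ is $\ll1+(A/g)D^{-1/2}+(A/g)^{3/2}N^{-1/2}$.
\item[(iv)] Let $b$ be primitive and $g=(N,Q_d(b))$. The number of primitive $a\perp b$ with $Q_d(a)\le A$ is $\ll1+gA(NQ_d(b))^{-1/2}$.
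\end{enumerate}
\end{lem}

\begin{proof}
Use the pairing $\langle a,b\rangle=\tr(a\bar b)/d$. For independent $a,b$, the element $a\bar b/d$ lies in $R\setminus\Z$, so $4Q_d(a)Q_d(b)-\langle a,b\rangle^2\ge D$. Thus every rank two sublattice has determinant at least $D$, which gives (i).

The lattice $\DD_d$ has determinant $N^2$ and contains $d\Z\oplus L_d$ with index at most $2$. So $\det L_d\asymp N^2/d\ge N$. The count in (ii) is zero unless $A$ is at least the second minimum, and then (ii) follows from a reduced basis.

Put $d'=dg/(d,g)^2$. The vectors with $g\mid Q_d$ form the lattice $(d,g)L_{d'}$, and $Q_d((d,g)b')=gQ_{d'}(b')$. So (iii) follows from (ii) for $d'$.

For (iv), let $\langle b,L_d\rangle=g_0\Z$. The dual of $\DD_d$ lies in $N^{-1}\DD_d$, so that of $L_d$ lies in $(2N)^{-1}L_d$. Hence $g_0$ divides $2N$, as well as $2Q_d(b)$. Therefore
\[ \det(b^\perp)=2Q_d(b)\det(L_d)/g_0^2\gg NQ_d(b)/g^2. \]
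A binary lattice of determinant $\Delta$ has $O(1+A/\sqrt\Delta)$ primitive vectors of norm at most $A$.
\end{proof}

\begin{lem}\label{pairs}
For $1\le X\le N$,
\[ \sum_{k\ge1}\frac{\rho_d^*(k)^2}ke^{-k/X}\ll\sqrt{X/N}+\frac{\log^3N}{\sqrt D}. \]
\end{lem}

\begin{proof}
We are counting pairs $v,v'$ of equal norm. By Lemma \ref{lattice}(ii), those with $v'=\pm v$ contribute an acceptable amount. For the others, $v+v'$ and $v-v'$ are nonzero and orthogonal, with norms adding to $4k$. In some order they equal $sa$ and $tb$, where $s,t\ge1$, the vectors $a,b$ are primitive, and $Q_d(a)\in[A,2A)$, $Q_d(b)\in[A',2A')$ for powers of two $A'\le A$. The sum over $s,t$ is
\[ \ll\sum_{s,t\ge1}\frac{e^{-s^2A/4X}}{s^2A+t^2A'}\ll\frac{\psi(A)}{\sqrt{AA'}},\qquad\psi(A)=e^{-A/4X}\log(2+X/A). \]
By Lemma \ref{lattice}, pairs $(a,b)$ exist only if $AA'\gg D$, and their number is
\[ \ll\sum_{g\mid N,\ g<2A'}\Big(1+\frac{A'}{g\sqrt D}+\frac{(A'/g)^{3/2}}{\sqrt N}\Big)\Big(1+\frac{gA}{\sqrt{NA'}}\Big). \]
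After division by $\sqrt{AA'}$, the term for $g$ is
\[ \ll\frac{1+\sqrt{A/N}}{\sqrt D}+\sqrt{\frac{A'}N}+\frac g{A'}\sqrt{\frac AN}+\frac{\sqrt{AA'}}N. \]
Summing against $\psi(A)$ over powers of two $g/2<A'\le A$ gives the result.
\end{proof}

\begin{prop}\label{large}
We have $\sum_{\phi\in\calB}\phi(x)^4\|f_\phi\|^2\ll1+D^{-1/2}\log^3N$.
\end{prop}

\begin{proof}
The left side is $\|\Theta_x-E/\mm\|^2$. By Lemma \ref{cusp} it is
\[ \ll1+\sum_{d\mid N}\sum_{n\ge1}\nu(dn)^2e^{-4n/d}/n, \]
where the $1$ accounts for $E/\mm$. An element $\gamma$ of norm $dn$ has trace $td$ for some $t\in\Z$, and $2\gamma-td\in L_d$ has $Q_d=4n-t^2d$. By Cauchy--Schwarz, $\nu(dn)^2\ll\sum_t(1+t^2)\rho_d(4n-t^2d)^2$. Put $k=4n-t^2d$, so that $e^{-4n/d}\le e^{-t^2-k/N}$. The sum over $n$ is then $\ll1+\sum_{k\ge1}\rho_d(k)^2e^{-k/N}/k$. The shortest line contributes $O(1)$, and Lemma \ref{pairs} bounds the rest.
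\end{proof}

\section{Mollifiers for small discriminants}\label{sec:moll}

In this section and the next, $D=D_x\le\log^6N$ and $x$ is not a trivial zero for $\eps$.

\subsection{The quadratic suborder}
Let $\oo\subset R$ be a quadratic order of discriminant $-D$, with fraction field $K$ and conductor $c$. By minimality $\oo=K\cap R$. Hence $(c,N)=1$, and no prime dividing $N$ splits in $K$. Put $N_0=(N,D)$ and $N_1=N/N_0$. The primes dividing $N_0$ ramify and those dividing $N_1$ are inert. For $p\mid N_1$, the valuation $v_p(\nr\gamma)$ is even on $K^\times$ and odd on $K^\perp\setminus\{0\}$.

\begin{lem}\label{short}
Let $\gamma\in R$. If $\nr\gamma<N/D$, then $\gamma\in K$. If $\gamma\in\DD_d$ and $\nr\gamma<d^2/4D$, then $\gamma\in K^\perp$.
\end{lem}

\begin{proof}
Write $\oo=\Z[\omega]$, and let $\gamma'$ be the component of $\gamma$ in $K^\perp$. The commutator $\gamma\omega-\omega\gamma$ lies in $\DD_N$ and has norm $D\nr\gamma'$. This gives the first claim. For the second, $\tr\gamma$ and $\tr(\gamma\sqrt{-D})$ are multiples of $d$ of absolute value less than $d$.
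\end{proof}

The $\oo$-module $R\cap K^\perp$ is locally free of rank one. Indeed, for $p\nmid N$ we have $R_p\cong\mathrm{End}_{\Z_p}(\oo_p)$, and conjugation on $\oo_p$ is a unit which generates the module. For $p\mid N$, the ring $R_p$ is the valuation ring, and the norm of a generator has valuation $v_p(N_1)$. So, for a shortest nonzero $j\in R\cap K^\perp$, there is an invertible $\oo$-ideal $\mathfrak c$ with
\[ R\cap K^\perp=\mathfrak cj,\qquad \nr(\beta j)=N_1\Nm(\beta\mathfrak c^{-1}). \]
Thus $\nr j=\kappa N_1$, where $\kappa$ is the minimum of a primitive binary form of discriminant $-D$. In particular $\kappa\le\sqrt D$ and $(\kappa,N_1)=1$. The index of $\oo\oplus\oo j$ in $R$ is $\kappa D/N_0$.

For $(n,N)=1$ define
\[ b(n)=\frac1{2\sqrt n}\sum_{d\mid N}\eps_d\,\#\{\gamma\in R\cap(K\cup K^\perp):\nr\gamma=dn\}. \]
For a character $\chi$ of $\mathrm{Pic}(\oo)$, let $r_\chi(n)$ be the sum of $\chi$ over the invertible integral ideals of norm $n$. It is real and multiplicative, and $r_{\bar\chi}=r_\chi$. Orthogonality of characters gives
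\begin{equation}\label{mix}
b(n)=\sum_\chi m_\chi\frac{r_\chi(n)}{\sqrt n},\qquad m_\chi=\frac{\#\oo^\times}{2\,\#\mathrm{Pic}(\oo)}\big(1+\eps_{N_1}\re\chi(\mathfrak c)\big)\prod_{p\mid N_0}\big(1+\eps_p\chi(\mathfrak p)\big),
\end{equation}
where $\mathfrak p^2=p\oo$. Note that $m_\chi\ge0$. Applying Lemma \ref{short} according as $d\le\sqrt N$ or $d>\sqrt N$, we get
\begin{equation}\label{bsmall}
\sum_{d\mid N}\eps_d\nu(dn)=\sqrt n\,b(n)\qquad\big(n<\sqrt N/4D,\ (n,N)=1\big).
\end{equation}
So $\sum m_\chi=b(1)\ge1$ by \eqref{first}.

\subsection{Local densities}
Let $X=N^{\delta_0}$, where the small absolute constant $\delta_0$ is chosen in Section \ref{sec:fourth}. Let $S$ be the set of primes $p\le X$ with $p\nmid N$. On $[-2,2]^S$, with the product measure $\mu$, put
\[ w_{\chi,p}=\sum_{k\ge0}\frac{r_\chi(p^k)}{p^{k/2}}\lambda(p^k),\qquad w_\chi=\prod_{p\in S}w_{\chi,p},\qquad w=\sum_\chi m_\chi w_\chi. \]
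Thus $w=\sum b(n)\lambda(n)$, summed over $n$ composed of primes in $S$. The series converges absolutely.

\begin{lem}\label{local}
We have $w_{\chi,p}\ge0$ and $\int w_{\chi,p}^{-1/4}d\mu\ll1$. The function $w_{\chi,p}$ and its derivative in $\theta_p$ are $O((v_p(c)+1)^3)$.
\end{lem}

\begin{proof}
Let $t=e^{i\theta_p}$ and $Z(t)=\sum_kr_\chi(p^k)p^{-k/2}t^k$. Then $2\sin^2\theta_p\cdot w_{\chi,p}=\re((1-t^2)Z(t))$. If $\chi$ is unramified at $p$, write the Euler factor of the associated primitive character at $s=\frac12$ as $1/h(t)$. Here $h(t)=1-at+\eta_K(p)t^2/p$ is real, with roots of modulus $\sqrt p$. If $p\nmid c$, then $Z=1/h$ and $w_{\chi,p}=(1-\eta_K(p)/p)|h(t)|^{-2}$, and the claims are clear.

Suppose $v=v_p(c)\ge1$, and put $\oo_i=\Z_p+p^i\oo_{K,p}$. Then $\oo_v$ is the disjoint union of $p^v\oo_0$ and the sets $p^i\oo_{v-i}^\times$ for $0\le i<v$. The index $[\oo_{v-i}^\times:\oo_v^\times]$ is $p^i$ for $i<v$, and $p^v(1-\eta_K(p)/p)$ for $i=v$. If $\chi$ has conductor exponent $v'\ge1$, it follows that $Z=\sum_{i\le v-v'}t^{2i}$. If $v'=0$, then $Z=\sum_{i<v}t^{2i}+(1-\eta_K(p)/p)t^{2v}/h(t)$. These formulas give the last claim.

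They also give $(1-t^2)Z=1-\beta(t)$, where $\beta(t)$ is $t^{2(v-v')+2}$ or $t^{2v+2}h(1/t)/h(t)$ respectively. In both cases $\beta$ is a finite Blaschke product vanishing at $0$, so it preserves Lebesgue measure on the circle. Since $w_{\chi,p}\ge\frac14|1-\beta|^2$, the first two claims follow.
\end{proof}

\subsection{Construction of the mollifier}
We identify a polynomial $P=\sum c_m\lambda(m)$ with the Hecke operator $\sum c_mT_m/\sqrt m$.

\begin{prop}\label{moll}
There are $M=X^{O(1)}$ and a real polynomial $P=\sum_{m\le M}c_m\lambda(m)$ in the variables $\lambda(p)$, $p\in S$, with $c_m\ll M$ and $PE=0$, such that
\[ \int Pw\,d\mu\gg1,\qquad\int P^2w^2\,d\mu\ll1. \]
\end{prop}

\begin{proof}
The idea is to invert a discrete model of $w$ exactly, smooth the inverse, and then truncate it. Let $p_0$ be a large absolute constant. Let $S_0$ consist of the $p\in S$ with $p\le p_0$ or $p\mid c$, and put $S_1=S\setminus S_0$.

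\emph{Step 1: the primes in $S_0$.} Write $\lambda_0$ for the variables in $S_0$, and $w_{\chi,0}=\prod_{p\in S_0}w_{\chi,p}$. View these as class functions on $\mathrm{SU}(2)^{S_0}$. As $c\le\log^3N$, Lemma \ref{local} shows that their sup norms, their Lipschitz constants and $\int w_{\chi,0}^{-1/4}$ are all at most $(\log N)^{o(1)}$.

Let $k=\lfloor\sqrt{\log N}\rfloor$, and let $J$ be convolution with the probability density proportional to $\prod_{p\in S_0}(2+\tr g_p)^k$. The operator $J$ is self-adjoint and preserves positivity. Its image consists of polynomials of degree at most $k$ in each variable, hence of length $N^{o(1)}$. It moves each coordinate by $O(k^{-1/2})$ on average. So, with $\eta=(\log N)^{-1/10}$ and $\tilde w_{\chi,0}=w_{\chi,0}+\eta$,
\[ Jw_{\chi,0}\ge\tilde w_{\chi,0}-2\eta,\qquad J(w_{\chi,0}w_{\chi',0})\le\tilde w_{\chi,0}\tilde w_{\chi',0}. \]
Since $|Jg|^2\le J|g|^2$, every $g\in L^2$ satisfies
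\begin{equation}\label{form0}
\int|Jg|^2w_{\chi,0}w_{\chi',0}\,d\mu\le\int|g|^2\tilde w_{\chi,0}\tilde w_{\chi',0}\,d\mu.
\end{equation}

\emph{Step 2: the model.} For $p\in S_1$ put
\[ b_{\chi,p}=\frac{r_\chi(p)}{\sqrt p},\qquad l_p=\frac{\log p}{\log X},\qquad\tau_p=\tfrac12l_p^{1/3}+p^{-1/2},\qquad\varrho_p=1-\tau_p. \]
By Mertens' theorem $\sum_{p\le X}l_p^a/p\ll_a1$ for $a>0$. In particular $\sum\tau_p/p\ll1$. Let $\lambda_0$ have law $\mu$, and let $s=(s_p)_{p\in S_1}$ be independent uniform signs. Choose a random set $I\subset S_1$ containing each $p$ independently with probability $\tau_p$, and obtain $s'$ from $s$ by resampling the coordinates in $I$. Define
\[ \Pi_\chi(s)=\prod_{p\in S_1}(1+b_{\chi,p}s_p),\qquad\tilde w(s)=\sum_\chi m_\chi\tilde w_{\chi,0}(\lambda_0)\Pi_\chi(s)>0. \]

Condition on $I$, on $\lambda_0$ and on the coordinates outside $I$. Then $\tilde w(s)$ and $\tilde w(s')$ are independent. Up to a common constant factor, each is a convex combination of the products $\prod_{p\in I}(1+b_{\chi,p}s_p)$. By convexity, its moments of order $2$ and $-2$ are at most $\prod_{p\in I}(1+O(1/p))$. Averaging over $I$, we obtain
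\begin{equation}\label{ratio}
\E\big[\tilde w(s)^2/\tilde w(s')^2\big]\le\prod_p\big(1+O(\tau_p/p)\big)\ll1.
\end{equation}
This bound does not depend on the number of characters.

Expand $1/\tilde w(s)=\sum_n\Lambda_n(\lambda_0)\prod_{p\mid n}s_p$ over squarefree $n$ composed of primes in $S_1$. For $u\in\C$ put
\[ P_u=\sum_n(J\Lambda_n)(\lambda_0)\prod_{p\mid n}z_p\lambda(p),\qquad z_p=\varrho_pe^{iul_p}. \]

\emph{Step 3: the second moment.} Let $|\im u|\le\frac14$, so that $|z_p|^2\le1-\tau_p$. Fix $\chi,\chi'$ and $p\in S_1$, and write $b=b_{\chi,p}$, $b'=b_{\chi',p}$. Consider two positive semidefinite Hermitian forms in $(g_0,g_1)\in\C^2$:
\[ H_1=\int|g_0+z_pg_1\lambda(p)|^2w_{\chi,p}w_{\chi',p}\,d\mu,\qquad H_2=\E\big[|g_0+g_1s_p'|^2(1+bs_p)(1+b's_p)\big]. \]
Using $|r_\chi(p^k)|\le k+1$, we find
\begin{align*}
H_1&=(1+bb'+O(p^{-2}))|g_0|^2+2(b+b'+O(p^{-3/2}))\re(\bar g_0z_pg_1)+(1+O(p^{-1}))|z_pg_1|^2,\\
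H_2&=(1+bb')(|g_0|^2+|g_1|^2)+2(b+b')\re(\bar g_0\varrho_pg_1).
\end{align*}
As $\tau_p\ge p^{-1/2}$ and $p>p_0$,
\[ H_1-H_2\le O(p^{-2})|g_0|^2+O\big(|z_p-\varrho_p|p^{-1/2}+p^{-3/2}\big)|g_0g_1|-\tfrac12\tau_p|g_1|^2. \]
Maximize over $g_1$, and use $|g_0|^2\le2H_2$ and $|z_p-\varrho_p|^2\ll(|u|l_p)^{2/5}$. This gives
\[ H_1\le\big(1+O(p^{-2}+|u|^{2/5}l_p^{1/15}p^{-1})\big)H_2. \]
Inequalities between positive semidefinite forms are preserved by tensor products. Take the product of these inequalities with \eqref{form0}, and sum against $m_\chi m_{\chi'}$. By \eqref{ratio},
\begin{equation}\label{Pu}
\int|P_u|^2w^2\,d\mu\le e^{O(1+|u|^{2/5})}\,\E\big[\tilde w(s)^2/\tilde w(s')^2\big]\le e^{O(1+|u|^{2/5})}.
\end{equation}

\emph{Step 4: the first moment.} Since $\int\varrho_p\lambda(p)w_{\chi,p}\,d\mu=\E[s_p'(1+b_{\chi,p}s_p)]$,
\[ \int P_0w\,d\mu=\E\Big[\frac{\sum_\chi m_\chi(Jw_{\chi,0})\Pi_\chi(s)}{\tilde w(s')}\Big]. \]
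The numerator is nonnegative. It is also at least $\tilde w(s)-2\eta\Pi(s)$, where $\Pi=\sum m_\chi\Pi_\chi$. By convexity $\E[(\tilde w/\Pi)^{-1/4}]\le(\log N)^{o(1)}$, so $\tilde w(s)\ge4\eta\Pi(s)$ with probability $1-o(1)$. By symmetry $\tilde w(s)\ge\tilde w(s')$ with probability at least $\frac12$. Hence $\int P_0w\,d\mu\ge\frac14-o(1)$.

\emph{Step 5: truncation.} Let $W(v)=\exp(1-1/(1-v^2))$ for $|v|<1$, and $W(v)=0$ otherwise. Then $W(v)=\int\widehat W(t)e^{itv}dt$ with $\widehat W(t)\ll e^{-\sqrt{|t|}/2}$. For a large constant $A$ put $P'=\int\widehat W(t)P_{t/A}\,dt$. This multiplies the $n$th term of $P_0$ by $W(\log n/\log X^A)$. So $P'$ is real, of length at most $X^{A+1}$.

By \eqref{Pu} and Cauchy's estimate, $\|(P_u-P_0)w\|_2\le|u|e^{O(1+|u|^{2/5})}$ for real $u$. Hence $\|(P'-P_0)w\|_2\ll1/A$, and $P'$ satisfies both integral bounds once $A$ is a large absolute constant. By convexity again, $\|P'\|_2^2\le\E[\tilde w^{-2}]\le(\log N)^{O(1)}$, which bounds the coefficients.

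Finally take $p\in S$ with $p>X/2$, and put $P=(1-T_p/(p+1))P'$ and $M=X^{A+2}$. The new factor kills $E$ and is $1+O(X^{-1/2})$ on the support of $\mu$.
\end{proof}

\section{The mollified fourth moment}\label{sec:fourth}

With $P$ as in Proposition \ref{moll}, put
\[ \mathcal E=(1+\eps_{N_1}T_{N_1})\prod_{p\mid N_0}(1+\eps_pT_p),\qquad F=P\mathcal E\Theta_x\in S_2^{\mathrm{new}}(N). \]

\begin{prop}\label{fourth}
If $\delta_0$ is small enough, then $\|F\|^2\ll1$. Consequently
\[ \sum_{\phi\in\calB^\eps}\phi(x)^4P(\phi)^2\|f_\phi\|^2\ll1, \]
where $P(\phi)$ is the eigenvalue of $P$ on $\phi$.
\end{prop}

The second claim follows from the first by \eqref{theta}. Let $Y=M^3$. We call the set where $\hgt(z)\le Y$ and $\hgt(N_1z)\le Y$ the \emph{bulk}, and we treat its complement first.

\subsection{The cusps}
We have $\hgt(N_1z)=\hgt(W_{N_1}z)$ and $F|W_{N_1}=\pm F$. So by Lemma \ref{cusp}, the complement of the bulk contributes
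\begin{equation}\label{cusps}
\ll1+\sum_{d\mid N}\ \sum_{n\le d/\sqrt Y}\frac{a_{dn}(F)^2}n.
\end{equation}
Fix such $d,n$, and put $d_1=(d,N_1)$, $d_2=N_1/d_1$. The coefficient $a_{dn}(F)$ is a linear combination of numbers $\nu(d_1k)$ and $\nu(d_2k)$. Here $k\le D^2Mn<d_1/4D$, and $v_p(k)=v_p(n)$ for $p\mid N_1$. By Lemma \ref{short}, $\nu(d_1k)$ counts only elements of $K^\perp$, and $\nu(d_2k)$ counts only elements of $K$. Both therefore vanish unless $v_p(dn)$ is odd for every $p\mid N_1$. In that case $a_{dn}(F)=\pm a_{n^*}(F)$, where $n^*$ is the part of $n$ prime to $N$, because $F$ is an eigenvector of $T_{N_1}$ and of $T_p$ for $p\mid N_0$. So \eqref{cusps} is $\ll1+\sum a_n(F)^2/n$, summed over $n\le N/\sqrt Y$ prime to $N$.

By Lemma \ref{short} again, $a_k(\mathcal E\Theta_x)=\sqrt k\,b(k)$ for $k<N/4D^2$ prime to $N$. Write $n=n_1n_2$, with $n_1$ composed of primes in $S$ and $n_2$ of primes above $X$. The Hecke relations and \eqref{mix} give
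\[ \frac{a_n(F)}{\sqrt n}=\int\lambda(n_1)P\sum_\chi m_\chi\frac{r_\chi(n_2)}{\sqrt{n_2}}w_\chi\,d\mu. \]
As $m_\chi w_\chi\ge0$, the sum over $\chi$ is at most $\tau(n_2)n_2^{-1/2}w$ in absolute value. Bessel's inequality in $n_1$ now bounds \eqref{cusps} by
\[ \ll1+\int P^2w^2\,d\mu\sum_{n_2\le N}\frac{\tau(n_2)^2}{n_2}\ll\Big(\frac{\log N}{\log X}\Big)^4\ll1. \]

\subsection{Separation of variables}
Let $S'=S\cup\{p:p\mid N_0\}$. Call a number or ideal \emph{smooth} if it is supported above $S'$, and \emph{rough} if it is integral and prime to $S'$. Let $\calU$ be the group of positive smooth rationals. Let $\Z'$, $\oo'$ and $R'$ be obtained from $\Z$, $\oo_K$ and $R$ by inverting $S'$. Then $R'=\oo'\oplus\oo'j$, and $jR'=R'j$ is the set of elements of $R'$ with norm divisible by $N_1$.

Put $B'=\prod_{p\in S'}B_p$, $G=\prod_{p\in S'}B_p^\times/\Q_p^\times$ and $|\cdot|=\prod_{p\in S'}|\cdot|_p$ on norms from $B'$. Give the image of $\prod R_p^\times$ in $G$ volume $1$. For a smooth integer $\ell$, identify $T_\ell$ with the characteristic function of the image of $\{g\in\prod R_p:|\nr g|=1/\ell\}$ in $G$. Let $\Phi_\ell$ be the function on $G$ corresponding to $T_\ell P\prod_{p\mid N_0}(1+\eps_pT_p)$, and put $\Phi_\ell=0$ for $\ell\in\calU\setminus\Z$. Define
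\[ \Psi_\ell(g)=\sum_{a,b\in\{0,1\}}\eps_{N_1}^{a+b}\Phi_\ell(j^agj^b),\qquad\Psi(g,u)=\Psi_{u/|\nr g|}(g)\quad(g\in B'^\times,\ u\in\calU). \]
The function $\Psi$ is invariant under the rescalings $(g,u)\mapsto(tg,u/t^2)$, $t\in\calU$.

To make this explicit, use $T_\ell T_m=\sum dT_{\ell m/d^2}$, summed over $d\mid(\ell,m)$ prime to $N$. It shows that the function of $(g,u)$ attached in this way to $T_m$ is a sum over $d\mid m$, $(d,N)=1$. Up to rescaling, the $d$th term is $d$ times the characteristic function of
\[ \{(g,d^2/m):g\in\textstyle\prod R_p,\ (m/d)\mid\nr g\}. \]
So each $\Psi(\cdot,u)$ extends to a locally constant, compactly supported function on $B'$. The same formula gives
\[ 4F(z)=\sum_{u\in\calU/\calU^2}\sum_{\gamma\in R'}\Psi(\gamma,u)\,e(u\nr(\gamma)z), \]
because translation by $j$ on either side acts on such a series as $T_{N_1}$, while conjugation by $j$ acts trivially. Hence $4F(z)=H(z,N_1z)$, where
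\[ H(z_1,z_2)=\sum_u\sum_{\alpha,\beta\in\oo'}\Psi(\alpha+\beta j,u)\,e\big(u\Nm(\alpha)z_1+u\kappa\Nm(\beta)z_2\big)=\sum_{k_1,k_2\geq 0}c(k_1,k_2)e(k_1z_1+k_2z_2). \]

Since $N_1$ is a unit at $S'$, the description above shows that $H$ is a combination of $X^{O(1)}$ products $\vartheta_1(z_1)\vartheta_2(z_2)$, with coefficients $\ll X^{O(1)}$. Each $\vartheta_i$ has the form $\sum_{\alpha\in C}e(u\Nm(\alpha)z)$, where $C$ is a coset of $q\oo_K$ in $q^{-1}\oo_K$, and $q,u$ are smooth of height $X^{O(1)}$. Such a series is modular of weight one for a principal congruence subgroup of smooth level $X^{O(1)}$, and $|\vartheta_i(z)|^2\im z\ll X^{O(1)}\hgt(z)$.

Write $\av$ for the mean value with respect to hyperbolic measure. Let $h,h'$ be $\Gamma(q)$-invariant functions bounded by $1$ and supported on $\hgt\le Y$, where $(q,N_1)=1$. For $T\ge2$ we have
\begin{align}
\av\big(h(z)h'(N_1z)\big)&=\av(h)\av(h')+O(N_1^{-1/4}),\label{hecke}\\
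\av(h)&=\frac1{q\log T}\int_{T^{-2}}^{T^{-1}}\!\!\int_0^qh(t+iy)\,dt\,\frac{dy}y+O\big((qY)^{O(1)}T^{-1/3}\big).\label{horo}
\end{align}
Here \eqref{hecke} holds because the $N_1$th Hecke operator has norm at most $\tau(N_1)N_1^{1/2+7/64}$ on functions of mean zero \cite[Appendix 2]{Ki}. For \eqref{horo}, fold the integral onto $\Gamma(q)\backslash\mathbb H$ and count primitive vectors congruent to $(0,1)$ modulo $q$ in ellipses of area at least $T$.

Now $\Gamma_0(N)\backslash\mathbb H$ has volume $\asymp N$, and
\[ 16|F(z)|^2(\im z)^2=N_1^{-1}|H(z,N_1z)|^2\im(z)\im(N_1z). \]
Expand $|H|^2$. Apply \eqref{hecke} and then \eqref{horo} to the functions $\vartheta\,\overline{\vartheta'}\,\im(z)1_{\hgt\le Y}$, and recombine the terms. We take $T=X^C$ with $C$ a large absolute constant, and then fix $\delta_0$ small enough that all errors are $O(1/X)$. We also require $M<N^{1/3}$. The recombined integrand is nonnegative, so we may drop the conditions on the height and apply Parseval's identity. This gives
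\begin{equation}\label{bulk}
\int_{\mathrm{bulk}}|F|^2\ll1+\frac{N_0}{\log^2X}\iint_{[T^{-2},T^{-1}]^2}\sum_{k_1,k_2>0}c(k_1,k_2)^2e^{-4\pi(k_1y_1+k_2y_2)}\,dy_1dy_2.
\end{equation}
We have omitted the terms with $k_1k_2=0$, which contribute $X^{O(1)}T^{-1/2}$.

\subsection{Ray class characters}
Let $k=(k_1,k_2)\in\calU^2$, and let $\bb=(\bb_1,\bb_2)$ be a pair of rough ideals of $\oo_K$. Let $\tilde c(k,\bb)$ be the part of $c(k_1\Nm\bb_1,k_2\Nm\bb_2)$ coming from those $\alpha,\beta$ whose ideals have rough parts $\bb_1,\bb_2$.

Let $C$ be one of the cosets above. The nonzero $\alpha\in qC$ all have the same greatest common divisor $\mathfrak e$ with $q^2$. The ideals $\alpha\mathfrak e^{-1}$ run, equally often, through the integral ideals in one ray class modulo $q^2\mathfrak e^{-1}$. Detect this class by characters, and pass to primitive characters by M\"obius inversion. We obtain
\begin{equation}\label{chars}
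\tilde c(k,\bb)=\sum_\xi C_\xi(k)\xi_1(\bb_1)\xi_2(\bb_2),\qquad C_\xi(k)=\sum_{v\in\calU^2}c_{\xi,v}\,r_{\xi_1}(k_1/v_1)\,r_{\xi_2}(k_2/v_2).
\end{equation}
Here $\xi=(\xi_1,\xi_2)$ runs over distinct pairs of primitive ray class characters of smooth conductor, and $r_{\xi_i}(n)=\sum_{\Nm\mathfrak a=n}\xi_i(\mathfrak a)$ over integral ideals. The number of terms, the conductors, the heights of the $v_i$ and the $|c_{\xi,v}|$ are at most $X^{O(1)}$. Define $C_\xi(k)$ by the same formula for all positive rational $k_1,k_2$. Then $c(k)=\sum_\xi C_\xi(k)$, and
\[ |C_\xi(k_1n_1,k_2n_2)|\le|C_\xi(k)|\tau(n_1)\tau(n_2)\qquad(k\in\calU^2,\ n_i\text{ rough}). \]

Let $\sigma$ be the nontrivial automorphism of $K$, and suppose $\xi_i'\notin\{\xi_i,\xi_i^\sigma\}$. The series $\sum_kr_{\xi_i}(k/v)\overline{r_{\xi_i'}(k/v')}k^{-s}$ is the product of the entire functions $L(s,\xi_i\overline{\xi_i'})$ and $L(s,\xi_i^\sigma\overline{\xi_i'})$ with an Euler product which is holomorphic and $\ll X^{O(1)}$ on $\frac34\le\re s\le2$. A contour shift bounds the corresponding sum against $e^{-4\pi ky}$ by $X^{O(1)}y^{-3/4}$. So such cross terms contribute $X^{O(1)}T^{-1/5}\ll1$ to \eqref{bulk}.

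Each $\xi$ is left paired with at most four $\xi'$, and we use $2|C_\xi C_{\xi'}|\le|C_\xi|^2+|C_{\xi'}|^2$. The integral over $y_i$ is at most $e^{-k_i/T^2}/k_i$. Also $C_\xi(k)=0$ unless $k_1,k_2\ge1/T$, and $\sum_{n\text{ rough}}\tau(n)^2e^{-n/T^3}/n\ll1$. Therefore
\begin{equation}\label{R}
\int_{\mathrm{bulk}}|F|^2\ll1+\frac{N_0\mathcal R}{\log^2X},\qquad\mathcal R=\sum_{k\in\calU^2}\sum_\xi\frac{|C_\xi(k)|^2}{k_1k_2}.
\end{equation}

\subsection{The main term}
The next lemma, with \eqref{R} and Proposition \ref{moll}, completes the proof of Proposition \ref{fourth}.

\begin{lem}
We have $N_0\mathcal R/\log^2X\ll\int P^2w^2\,d\mu$.
\end{lem}

\begin{proof}
Fix $k\in\calU^2$. Let $\Sigma_k(V)$ be the sum of $\tilde c(k,\bb)^2$ over all $\bb$ with $k_1\Nm\bb_1+N_1k_2\Nm\bb_2\le V$. We evaluate it in two ways as $V\to\infty$, with everything else fixed.

Distinct primitive characters are orthogonal on rough ideals. So \eqref{chars} gives
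\[ \Sigma_k(V)\sim\frac{\Delta^2V^2}{2N_1k_1k_2}\sum_\xi|C_\xi(k)|^2,\qquad\Delta=L(1,\eta_K)\prod_{p\in S'}\Big(1-\frac1p\Big)\Big(1-\frac{\eta_K(p)}p\Big). \]
As $D\le\log^6N$, the Siegel--Walfisz theorem gives $\Delta\gg1/\log X$.

For the second evaluation put $\Gamma_0=\oo'^\times/\Z'^\times$. Suppose $(\alpha+\beta j,u)$ and $(\alpha'+\beta'j,u')$ belong to the same $(k,\bb)$. They have the same $\ell=u/|\nr\gamma|$. The ratios $a=\alpha'/\alpha$ and $b=\beta'/\beta$ are units of $\oo'$ with equal norms. By Hilbert's Theorem 90, $a/b=t/\bar t$, and since $S'$ contains the ramified primes we may take $t\in\oo'^\times$. With $s=a/t$ we get $\alpha'+\beta'j=s(\alpha+\beta j)t$. Thus the terms of $\tilde c(k,\bb)$, up to sign and rescaling, form one orbit of $\Gamma_0\times\Gamma_0$. The action is free because $\alpha\beta\ne0$. Hence
\[ \Sigma_k(V)=2\sum_{s,t\in\Gamma_0}\sum_{u\in\calU/\calU^2}\sum_\gamma\Psi_\ell(\gamma)\Psi_\ell(s\gamma t). \]
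Here $\gamma=\alpha+\beta j\in R'$ satisfies $u\nr\gamma\le V$, and $u\Nm\alpha$, $u\kappa\Nm\beta$ have smooth parts $k_1,k_2$. On the support of $\Psi$ this leaves finitely many choices for the smooth parts of $(\alpha)$ and $(\beta)$. So finitely many $(s,t)$ occur, and for each of them we are summing a locally constant, compactly supported function on $B'$.

The lattice $R$ has covolume $N/4$. So the sum over $\gamma$ is asymptotic to $2\pi^2V^2/(Nu^2)$ times the integral of that function, for the additive measure giving $\prod R_p$ volume $1$. This measure is $v|\nr g|^2d^\times g$, where $v=\mathrm{vol}(\prod R_p^\times)\asymp\prod_{p\in S}(1-1/p)$. Compare the two asymptotics and sum over $k$:
\begin{equation}\label{two}
\frac{\Delta^2\mathcal R}{2N_1}=\frac{4\pi^2v}N\sum_\ell\frac1{\ell^2}\sum_{s,t\in\Gamma_0}\int_G\Psi_\ell(g)\Psi_\ell(sgt)\,dg.
\end{equation}
Absolute convergence follows from the computation below, applied with $|c_m|$ in place of $c_m$ and all signs $+1$.

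Put $\Gamma=\Gamma_0\cup\Gamma_0j$. Each $\gamma\in\Gamma$ has a primitive representative in $R$, unique up to sign. Its norm is $dn$, with $d\mid N$ and $n$ composed of primes in $S$. Put $\eps(\gamma)=\eps_d$ and $\Xi(\gamma)=\Xi(n)$. Grouping the elements counted by $b$ according to their primitive parts and using \eqref{sph}, we find
\[ w=\calZ\sum_{\gamma\in\Gamma}\eps(\gamma)\Xi(\gamma),\qquad\calZ=\prod_{p\in S}\calZ_p. \]
Let $\ell'$ be the part of $\ell$ prime to $N_0$. At $p\mid N_0$, the factor of $\Phi_\ell$ is $\pm\eps_p^{v_p(\nr g)}$, on a group of volume $2$. At $S$, its spherical transform is $\sqrt{\ell'}\lambda(\ell')P$. Expanding $\Psi_\ell$ turns the sum over $\Gamma_0^2$ in \eqref{two} into four times a sum over $\Gamma^2$. By the Plancherel formula it equals
\[ 4\tau(N_0)\,\ell'\int\lambda(\ell')^2P^2\Big(\sum_{\gamma\in\Gamma}\eps(\gamma)\Xi(\gamma)\Big)^2\calZ\,d\mu=4\tau(N_0)\,\ell'\int\lambda(\ell')^2\frac{P^2w^2}\calZ\,d\mu. \]
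By \eqref{sph}, $\sum\lambda(\ell')^2/\ell'=\calZ\prod_{p\in S}(1-1/p)^{-1}$. So the right side of \eqref{two} is $\asymp N^{-1}\int P^2w^2\,d\mu$, and the lemma follows.
\end{proof}

\section{Bounds on nontrivial zeroes}

\subsection{Eigenforms of large degree}

\begin{proof}[Proof of Theorem \ref{main}]
If $D_x>\log^6N$, take $P=1$. Otherwise take $P$ from Proposition \ref{moll}. In both cases
\[ \sum_{\phi\in\calB^\eps}\phi(x)^2P(\phi)\gg1,\qquad\sum_{\phi\in\calB^\eps}\phi(x)^4P(\phi)^2\|f_\phi\|^2\ll1. \]
In the first case these follow from \eqref{first} and Proposition \ref{large}. In the second, the first sum is $2^{-r}\sum c_mb(m)=2^{-r}\int Pw\,d\mu$ by \eqref{theta}, \eqref{bsmall} and $PE=0$, and the second bound is Proposition \ref{fourth}.

Let $n$ be the number of $\phi\in\calB^\eps$ with $\phi(x)\ne0$. H\"older's inequality and Lemma \ref{sym} give
\[ 1\ll\Big(\sum_{\phi\in\calB^\eps}\phi(x)^4P(\phi)^2\|f_\phi\|^2\Big)^{1/2}\Big(\sum_f\|f\|^{-4}\Big)^{1/4}n^{1/4}\ll(n/N)^{1/4}. \]
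Thus $n\gg N\gg\dim S^\eps(\calO)$ for large $N$.

For the finitely many other $N$ it suffices that $n\ge1$ when $S^\eps(\calO)\ne0$. The projection of the characteristic function of $x$ to the $\eps$-eigenspace is nonzero. It is constant only if the involutions act transitively on $\Cl(\calO)$ and all signs are $+1$, in which case $S^\eps(\calO)=0$.
\end{proof}

Galois conjugate eigenforms have the same signs and the same zeroes \cite[Section 4.1]{MW}. So a nontrivial zero of $\phi$ is shared by $\deg\phi$ eigenforms in $S^\eps(\calO)$. This proves Corollary \ref{zerofree}.

\subsection{Counting zeroes}
By \cite{DFI}, there is an absolute $\eta\in(0,\frac1{100})$ such that $L(\frac12,f)\ll N^{1/4-\eta}$ for all newforms $f\in S_2(N)$. Put $\overline\Theta=\mm^{-1}\sum_x\Theta_x/e_x$, so that
\begin{equation}\label{diff}
\Theta_x-\overline\Theta=\sum_{\phi\in\calB}\big(\phi(x)^2-1/\mm\big)f_\phi.
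\end{equation}

\begin{lem}\label{var}
For any $Z\subset\Cl(\calO)$ and $Y\ge1$,
\[ \int_{\hgt\le Y}\Big|\sum_{x\in Z}(\Theta_x-\overline\Theta)\Big|^2\ll Y^{1/2}N^{1/4-\eta}\,\#Z. \]
\end{lem}

\begin{proof}
Separating the trace gives $2\Theta_x=\vartheta_0g_{x,0}+\vartheta_1g_{x,1}$, where
\[ \vartheta_i=\sum_{t\in\Z+i/2}e(t^2z),\qquad g_{x,i}=\sum_{v\in B^0,\ v+i/2\in R_x}e(\nr(v)z). \]
We have $|\vartheta_i|^2(\im z)^{1/2}\ll\hgt(z)^{1/2}$. For $\psi\in\calB$ put $g_{\psi,i}=\sum_x\psi(x)g_{x,i}/e_x$ and $c_\psi=\sum_{x\in Z}\psi(x)$. The sum in the lemma is $\frac12\sum_i\vartheta_i\sum_\psi c_\psi g_{\psi,i}$, and $\sum c_\psi^2\le12\,\#Z$.

With Tamagawa measures, $g_{\psi,i}$ is $\mm/2$ times the theta lift $\theta(\psi,\Phi_i)$. Here $\Phi_i$ is the Gaussian times the characteristic function of $\{v:v+i/2\in\widehat\calO\}$, so $\|\Phi_i\|^2\asymp1/N$. We use the Rallis inner product formula \cite{GQT}; see \cite{Ne} for this case. It says that lifts of distinct cuspidal representations of $PB^\times$ are orthogonal, and that, up to an absolute constant,
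\[ \|\theta(\psi,\Phi_i)\|^2=\frac{L^\Sigma(\frac12,f_\psi)}{\zeta^\Sigma(2)}\int_{PB_\Sigma^\times}\langle\mathrm{Ad}(g)\Phi_i,\Phi_i\rangle\langle g\psi,\psi\rangle\,dg. \]
Here $\Sigma$ is the set of places dividing $2N\infty$, and the maximal compact subgroups outside $\Sigma$ have volume $1$. Both $\langle\psi,\psi\rangle$ and the volume of the image of $B_\infty^\times\prod_{p\in\Sigma}\calO_p^\times$ equal $2/\mm$. Relative to that subgroup, the normalized local integrals are $O(1)$. Indeed the group is compact at places dividing $N\infty$, and if $2\nmid N$ the integral at $2$ converges uniformly by temperedness. Hence
\[ \av\big(|g_{\psi,i}|^2(\im z)^{3/2}\big)\ll|L(\tfrac12,f_\psi)|/N. \]
Multiplying by the volume of $\Gamma_0(N)\backslash\mathbb H$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $\eps$ be the sign pattern of $\phi$, let $V$ be the set of $g=\deg\phi$ conjugates of $f_\phi$, and let $Z$ be the set of nontrivial zeroes. Call a quantity \emph{small} if it is $O(N^{-a})$ for an absolute $a>0$. We may discard from $Z$ any set $Z'$ for which $gN^{-3/2}\#Z'$ is small. We use Eichler's embedding formula in the form
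\begin{equation}\label{eich}
\sum_x\#\{v\in R_x\cap B^0:\nr v=k\}\ll k^{1/2+o(1)}.
\end{equation}

Put $Y=N^{1/2+\eta}$ and $X=N/Y$. For $n<d/4$, an element of $R_x$ of norm $dn$ has trace zero, so $2\nu_x(dn)=\rho_d(n)$. For $x\in Z$ and $f\in V$, equation \eqref{diff} and Lemma \ref{cusp} therefore give
\begin{equation}\label{split}
-\frac{\|f\|^2}\mm=\int_{\hgt\le Y}(\Theta_x-\overline\Theta)\bar f+A(x,f)-\overline A(f)+O(N^{-1}).
\end{equation}
Here
\[ A(x,f)=\frac1{8\pi}\sum_{d\mid N}\eps_d\sum_{n\ge1}\frac{\rho_d(n)\lambda_f(n)}{\sqrt n}e^{-4\pi nY/d}, \]
and $\overline A(f)$ is its weighted mean over all classes $x$. By \eqref{eich}, $\overline A(f)\ll XN^{-1/2+o(1)}$ is small. Write $A=A_1+A^*$, where $A_1$ comes from the shortest lines and $A^*$ is formed with $\rho_d^*$.

\emph{The term $A^*$.} By \eqref{eich}, at most $U^{3/2+o(1)}$ classes have $D_x\le U$. If $g\le N^{3/4+\eta/2}$, we discard those with $D_x\le N^{1/2-\eta/2}$. For the others, Lemma \ref{lattice}(ii) shows that $A^*\ll N^{o(1)}(\sqrt{X/D_x}+X/\sqrt N)$ is small.

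If $g>N^{3/4+\eta/2}$, we discard those with $D_x\le(N/g)^2N^{\eta/2}$. For the others we use the large sieve inequality
\[ \sum_f\Big|\sum_{n\le N}c_n\lambda_f(n)\Big|^2\ll N^{1+o(1)}\sum|c_n|^2 \]
\cite[Chapter 7]{IK}. With Lemma \ref{pairs} it shows that
\[ \frac1g\sum_{f\in V}|A^*(x,f)|^2\ll\frac{N^{1+o(1)}}g\big(N^{-1/4-\eta/2}+D_x^{-1/2}\big) \]
is small. In both cases the discarded set satisfies $g\,\#Z'\ll N^{3/2-\eta/4+o(1)}$, and the remaining classes have $D_x\gg N^{\eta/2}$.

\emph{The term $A_1$.} Let $\beta=\eta/100$, and call $v\in L_d$ \emph{short} if $0<Q_d(v)\le N^\beta$. By \eqref{eich} we may discard the classes which have a short vector in some $L_d$ with $g\sqrt d\le N^{3/2-2\beta}$. If $x$ has no short vector, then $A_1$ is small.

Suppose a remaining $x$ has a short vector $v\in L_d$. Then $g>N^{1-2\beta}$ and $d\gg N^{1-4\beta}$, and $(N/d)v\in L_N$ has $Q_N\ll N^{5\beta}$. By Lemma \ref{lattice}(i), all short vectors, for all $d$, lie on one line. Let $n_d$ be the minimum of $Q_d$ on the nonzero points of $L_d$ on this line. Up to a small error,
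\[ A_1(x,f)=\frac1{4\pi}\sum_{d\mid N}\eps_d\sum_{t\ge1}\frac{\lambda_f(n_dt^2)}{t\sqrt{n_d}}e^{-4\pi n_dt^2Y/d}. \]
The series $\sum_t\lambda_f(n_dt^2)t^{-s}$ is $L(s,\Sym^2f)$ times a function which is holomorphic and $\ll N^{o(1)}$ for $\re s\ge\frac34$. We claim that the exponential may be dropped, with the sum read as the value at $s=1$. If $n_d>N^\beta$, both versions are small. Otherwise $d/(n_dY)\ge N^{2/5}$, and we shift the contour to $\re s=1-\alpha$ using Lemma \ref{sym}. The $O(N^{1/2})$ exceptional $f$ have $A_1\ll N^{o(1)}$, and they form a small proportion of $V$.

Let a primitive element of $R_x$ on the line have norm $d_0k$, with $d_0\mid N$ and $(k,N)=1$. Its $t$th multiple lies in $L_d$ exactly when $d\mid td_0$. So the completed sum is
\[ \frac{\eps_{d_0}}{4\pi}\sum_{t\ge1}\frac{a_{kt^2}(f)}{kt^2}\sum_{d\mid(N,td_0)}\frac d{d_0}=\frac{\eps_{d_0}}{4\pi}\,\calZ_f\,\Xi_f(k)\prod_{p\mid N}\frac p{p-1}=\eps_{d_0}\Xi_f(k)\frac{\|f\|^2}\mm, \]
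by \eqref{sph} and \eqref{norm}. If $k>1$, then $|\Xi_f(k)|\le2\sqrt2/3$. If $k=1$, then the involution $T_{d_0}$ fixes $x$, and $\eps_{d_0}=1$ because $x$ is not a trivial zero. In either case $1+\eps_{d_0}\Xi_f(k)\ge\frac1{20}$.

\emph{Conclusion.} Sum \eqref{split} over $f\in V$ and over the $z$ remaining classes $x$. By the estimates above, \eqref{norm}, Cauchy--Schwarz and Lemma \ref{var},
\[ gzN^{-o(1)}\ll\Big|\int_{\hgt\le Y}\sum_x(\Theta_x-\overline\Theta)\sum_{f\in V}\bar f\Big|\ll\big(Y^{1/2}N^{1/4-\eta}z\big)^{1/2}\big(gN^{1+o(1)}\big)^{1/2}. \]
Thus $gz\ll N^{3/2-\eta/2+o(1)}$.
\end{proof}

\subsection{Conditional results}

\begin{proof}[Proof of Theorem \ref{cond}]
(a) By Eichler's embedding formula for $\Z[\sqrt{-N}]$ and Siegel's theorem, the involution $T_N$ has $N^{1/2+o(1)}$ fixed points. So $\asymp N$ eigenforms have $\eps_N=-1$, and each has a trivial zero at every fixed point. The levels $N<X$ therefore have at least $X^{5/2-o(1)}$ trivial zeroes in total. By Theorem \ref{count}, each Galois orbit contributes $O(X^{3/2-\delta})$ nontrivial zeroes. Under the hypothesis their total is $O(X^{5/2-\delta/2})$.

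(b) Level $N$ has $\asymp N$ eigenforms, so a subset of $\Sq_r$ of relative density zero carries $0\%$ of all eigenforms. At the other levels, Corollary \ref{zerofree} applies to a proportion $1-o(1)$ of the eigenforms.

Finally, all $2^r$ spaces $S^\eps(\calO)$ are nonzero for large $N$. So Martin's conjecture implies that, for $100\%$ of $N$, each is spanned by one orbit. It therefore implies both hypotheses.
\end{proof}

\section{Periods and $L$-values}

\begin{proof}[Proof of Corollary \ref{Lcor}]
We may choose $\calO$ to contain $\oo_K$. Let $x$ be the principal class, and let $\eps$ have all signs $+1$. This pattern corresponds to Atkin--Lehner signs $-1$, and it has no trivial zeroes because of the constant function. By Theorem \ref{main}, a proportion at least $c_r$ of the $\phi\in\calB^\eps$ have $\phi(x)\ne0$.

We finish as in \cite[Section 6.2]{MW}. The periods $\sum_{t\in\Cl(K)}\phi(t)\chi^{-1}(t)$ add up, over all $\chi$, to $\#\Cl(K)\,\phi(x)$. So one of them is nonzero, and Waldspurger's formula gives $L(\frac12,(f_\phi)_K\otimes\chi)\ne0$ for that $\chi$.
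\end{proof}

\end{document}
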